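\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\title{Julia sets and H\"older porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\RS}{\overline{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}

\begin{abstract}
We characterize the Topological Collet-Eckmann condition by the size of the holes of the Julia set, within a large class of rational maps with non-empty Fatou set. This class contains all such maps that satisfy the summability condition. No invariance or regularity of Fatou components is required. Within the class, the condition depends only on the quasiconformal type of the Julia set.

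We also show that mean porosity does not characterize this condition, even for polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The expansion of a polynomial can be read from the shape of its Julia set. The basin of infinity is a John domain exactly when the polynomial is semi-hyperbolic \cite{CJY}. It is a H\"older domain exactly when the polynomial satisfies the \emph{Topological Collet-Eckmann} condition $(TCE)$, see \cite{GS1}, \cite{P}, \cite{PRS}. For rational maps the dynamics still controls the Fatou components (\cite{GS1}, \cite{M}), but the converse fails. Mihalache \cite{M} gave an example with Siegel disks, and Rivera-Letelier \cite{R2} observed that all components may be uniform quasidisks even when there is a Cremer point. A geometric criterion for rational maps must therefore take into account how the components fit together.

The natural candidate has been mean porosity, which Przytycki and Rohde \cite{PR} derived from $TCE$. We show that it is too weak, and we replace it by an integral condition for which the converse can be proved.

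Let $f$ be a rational map of degree at least $2$ with Julia set $J\neq\RS$ and critical set $\Crit$. We choose a coordinate with $\infty\notin J$ and use the Euclidean metric. Let
$$\de(z)=\dist(z,J),\qquad h(x,t)=\sup\{\de(z):|z-x|\le t\}.$$
Thus $h(x,t)$ is the size of the largest hole seen from $x$ at scale $t$. The set $J$ is \emph{mean porous} if there are $\ve,P>0$ such that each $x\in J$ has integers $n_1<n_2<\dots$ with $n_q\le Pq$ and $h(x,2^{-n_q})\ge\ve2^{-n_q}$. We call $J$ \emph{H\"older porous} if there is $A>0$ such that for all $x\in J$ and $0<r<1$
\begin{equation}\label{HP}
\int_r^1\frac{dt}{h(x,t)}\le A\Big(1+\log\frac1r\Big).
\end{equation}
This is the quasi-hyperbolic boundary condition of H\"older domains, for paths that may jump freely from one hole to another. It does not depend on the coordinate. It follows from porosity and it implies mean porosity.

A \emph{pullback} of a set $B$ by $f^n$ is a component of $f^{-n}(B)$. We say that $f$ satisfies $Shrink$ if there are $r_0>0$ and $\omega_n\to0$ such that, for all $x\in J$, each pullback of $B(x,r_0)$ by $f^n$ has diameter at most $\omega_n$. The condition $SumShrink$ of \cite{M} asks that $\sum\omega_n<\infty$, and $ExpShrink$ asks that $\omega_n=\lambda^{-n}$ for some $\lambda>1$. By the Main Theorem of \cite{PRS}, $TCE$ is equivalent to $ExpShrink$. It is also equivalent to \emph{uniform hyperbolicity on periodic orbits}: there is $\lambda>1$ such that $|(f^p)'(x)|\ge\lambda^p$ for each repelling periodic point $x$ of period $p$.

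We use two weak conditions on critical orbits, neither of which involves a rate. The critical set is \emph{conical} if there are $r,D>0$ and infinitely many $n$ such that, for all $c\in\Crit\cap J$, the degree of $f^n$ on the pullback of $B(f^n(c),r)$ containing $c$ is at most $D$.

Let $\widetilde B(c,\ve)$ be the pullback of $B(f(c),\ve)$ by $f$ containing $c$. Following \cite{R1} and \cite{RS}, $f$ is \emph{backward contracting} if for each $R>1$ and all sufficiently small $\ve>0$, every pullback $W$ of $\widetilde B(c,R\ve)$ by $f^n$, with $c\in\Crit\cap J$ and $n\ge0$, satisfies
$$\dist(W,f(\Crit))\le\ve\ \Longrightarrow\ \diam W<\ve.$$

\begin{thm}\label{Main}
Let $f$ be a rational map with $J\ne\RS$ that satisfies $Shrink$. Suppose that $f$ is backward contracting or that its critical set is conical. Then $f$ satisfies $TCE$ if and only if $J$ is H\"older porous.
\end{thm}

Every $TCE$ map with $J\neq\RS$ satisfies these hypotheses, see Lemma \ref{Moments}. So does every \emph{summable} map with $J\ne\RS$, that is, a map without parabolic cycles such that
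$$\sum_{n\ge1}|(f^n)'(f(c))|^{-1}<\infty\quad\mbox{for all }c\in\Crit\cap J.$$
Indeed, summable maps are backward contracting \cite[Theorem A]{R1} and expanding away from critical points, and therefore satisfy $Shrink$ \cite[\S2.1 and Theorem A]{RS}. In particular Theorem \ref{Main} applies under the summability condition of \cite{GS2} used in \cite{M}.

\begin{thm}\label{QC}
Let $g$ be a $TCE$ rational map with $J(g)\ne\RS$ and let $\Phi$ be a quasiconformal homeomorphism of $\RS$. Then $\Phi(J(g))$ is H\"older porous. Consequently, if $f$ satisfies the hypotheses of Theorem \ref{Main} and $J(f)=\Phi(J(g))$, then $f$ satisfies $TCE$.
\end{thm}

The map $\Phi$ need not be related to the dynamics, and $f$ and $g$ may have different degrees.

\begin{thm}\label{Ex}
There is a polynomial of degree $4$ whose Julia set is mean porous and which does not satisfy $TCE$. It satisfies $Shrink$ and its critical set is conical.
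\end{thm}

The closest earlier work is \cite{R2}, where $TCE$ is characterized by the measure of maximal entropy. That paper also uses unramified annuli mapped with high degree, and shows that a completely invariant attracting H\"older basin has porous boundary only if the map is semi-hyperbolic. Lemma \ref{Ann} is a quantitative form of this idea. The new difficulty is that \eqref{HP} allows scales with arbitrarily small holes, so no single annulus contradicts it. The contributions of all critical returns must be added, although their degrees are unbounded. We do this by an induction on time, in which the estimate being proved shows that most returns have bounded degree. The proof of Theorem \ref{QC} refines the method of shadows of \cite{PR}.

\section{H\"older porosity}

In this section we prove Theorems \ref{QC} and \ref{Main}, in this order. The letters $C$ and $a$ denote positive constants, respectively large and small, which may change from line to line. We write $x_j$ for the $j$-th iterate of $x$.

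Assume $Shrink$. Then all pullbacks of $B(x,r)$, $x\in J$, are uniformly small when $r$ is small. We only use radii for which they have diameter less than $1$, are simply connected and contain no critical point outside $J$. Moreover, for each neighborhood $V$ of $\Crit\cap J$ there are $a>0$ and $\gamma>1$ such that
\begin{equation}\label{Away}
x_0,\dots,x_{m-1}\in J\setminus V\ \Longrightarrow\ |(f^m)'(x)|\ge a\gamma^m.
\end{equation}
Indeed, balls of a fixed radius $r$ pull back univalently along such orbits. The Schwarz Lemma gives $|(f^m)'(x)|\ge r/\omega_m$, which exceeds $2$ for some $m$.

\begin{lem}\label{Moments}
Let $g$ satisfy $ExpShrink$ with a small radius $r$ and let $x\in J(g)$. Let $W_j$ be the pullback of $B(x_j,r)$ by $g^j$ containing $x$, and let
$$k_j=1+\#\{0\le i<j:g^i(W_j)\mbox{ contains a critical point of }g\}.$$
For each integer $p\ge1$ there is $C_p$, independent of $x$, such that $\sum_{j=0}^nk_j^p\le C_p(n+1)$ for all $n$. In particular the critical set of $g$ is conical.
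\end{lem}

\begin{proof}
Let $\phi(i)=\log^+(1/\dist(x_i,\Crit\cap J))$. By inequality (3.3) of \cite{DPU}, see also \cite[(2.4)]{PR}, the sum of $\phi$ over an interval of integers $I$ is at most $C\#I$, after omitting at most $\#\Crit$ terms. Define the shadow $S_i=(i,i+\phi(i)/\log\lambda]$. Each omitted index contributes at most $\#I$ to the next sum, so
$$\sum_{i\in I}\#(S_i\cap I)\le C\#I.$$
Consider the tuples $i_1<\dots<i_p<j$ in $I$ with $j\in S_{i_1}\cap\dots\cap S_{i_p}$. Once $i_1$ is chosen, the other entries lie in the interval $S_{i_1}\cap I$. By induction on $p$ there are at most $C^p\#I$ such tuples.

If $g^i(W_j)$ contains a critical point then $j\in S_i$, by $ExpShrink$. Hence $\sum_{j\le n}\binom{k_j-1}p\le C^p(n+1)$ for all $p$, which gives the estimate. For the last statement take $p=1$ and sum over $x\in\Crit\cap J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QC}]
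We prove the first statement. The second then follows from Theorem \ref{Main}. Choose coordinates with $\Phi(\infty)=\infty\notin J(g)$. After passing to an iterate, we may assume that pullbacks by $g$ of balls of radius $r$ centered on $J(g)$ have diameter less than $r/4$.

Every small disk of radius $\ve$ contains a disk of radius $a\ve^C$ in the Fatou set. This is clear if the concentric disk of radius $\ve/2$ misses $J(g)$. Otherwise, for some $m\le C\log(1/\ve)$, the concentric disk of radius $3\ve/4$ contains a pullback by $g^m$ of a ball of radius $r$. It thus contains a point $z$ with $\de(g^m(z))\ge a$, and the claim follows because $g$ is Lipschitz on the sphere.

Fix $x\in J(g)$ and $n\ge1$, and use the notation of Lemma \ref{Moments}. Let $E_j$ consist of $x_j$ and the critical values of $g^j|_{W_j}$, and let $m_j=\#E_j\le Ck_j$. We construct points $z_j\in W_j$, for $j=n,\dots,0$, with
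$$g^j(z_j)\in B(x_j,r/2),\qquad\dist(g^j(z_j),E_j)\ge\frac r{4m_j}.$$
Any point $y$ is the origin of a segment $y(s)$, $0\le s\le r/4$, parametrized by length, such that $\dist(y(s),E_j)\ge s/m_j$. It suffices to choose a direction that makes an angle at least $\pi/m_j$ with the directions to the points of $E_j\setminus\{y\}$. For $j=n$ we take $y=x_n$ and let $z_n\in W_n$ be a preimage of the endpoint.

Given $z_{j+1}$, take $y=g^j(z_{j+1})\in B(x_j,r/4)$. There is an inverse branch of $g^{j+1}$ on $B(g(y),r/(4m_{j+1}))$ whose image contains $z_{j+1}$ and omits $x$. Hence there is an inverse branch of $g^j$ with the same properties on $B(y,a/k_{j+1})$. The segment therefore lifts by $g^j$ to an arc from $z_{j+1}$ to a point $z_j$ as required. At each point of the segment, the corresponding inverse branch is defined, and omits $x$, on a disk of radius
$$\ve_j=\frac a{k_jk_{j+1}}.$$
Cover the segment by at most $C/\ve_j$ disks of radius $\ve_j/100$ centered on it. By Koebe's Theorem, the lift $Q$ of such a disk satisfies $\diam Q\le\dist(Q,x)$ and contains a disk of radius $a\ve_j^C\diam Q$ in the Fatou set.

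The map $\Phi$ is quasisymmetric with a power modulus. So $Q'=\Phi(Q)$ satisfies $\diam Q'\le C\dist(Q',x')$, where $x'=\Phi(x)$, and it contains a disk of radius $a\ve_j^C\diam Q'$ disjoint from $\Phi(J(g))$. The interval $T_Q=\{|z-x'|:z\in Q'\}$ has length at most $\diam Q'$. Letting $h$ refer to $\Phi(J(g))$, we obtain
$$\int_{T_Q}\frac{dt}{h(x',Ct)}\le C\ve_j^{-C}.$$
The sets $Q$ cover a path from $z_n$ to $z_0$, with $|z_n-x|\le\lambda^{-n}$ and $|z_0-x|\ge r/4$. As $\Phi$ is locally H\"older, the intervals $T_Q$ cover $[Ce^{-an},a]$. The integral over this interval is thus at most $C\sum_{j<n}(k_jk_{j+1})^C$, which is $O(n)$ by Lemma \ref{Moments}. On scales bounded below, $h$ is bounded below by compactness. This proves \eqref{HP}.
\end{proof}

For the converse we need distortion estimates in bounded degree. Let $W\subsetneq\C$ be a simply connected domain, $x\in W$ and $s=\dist(x,\partial W)$. Let $G:W\to\D$ be a proper holomorphic map of degree at most $D$, with zeros $b_k$ listed with multiplicity. Then $G=\prod\psi_k$, where $\psi_k:W\to\D$ is conformal and $\psi_k(b_k)=0$. By the Schwarz Lemma and Koebe's Theorem, with absolute constants,
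\begin{equation}\label{Prod}
|\psi_k(z)|\asymp\min(1,|z-b_k|/s)\qquad\mbox{for }|z-x|\le s/2.
\end{equation}
In particular $\log|\psi_k(z)/(z-b_k)|$ is harmonic with bounded oscillation on this disk. Hence
\begin{equation}\label{LogD}
\frac{G'(z)}{G(z)}=\sum_k\frac1{z-b_k}+O(D/s)\qquad\mbox{for }|z-x|\le s/4.
\end{equation}

In the next lemma it is essential that $C_0$ does not depend on $D$.

\begin{lem}\label{Ann}
There is $C_0$, depending only on $J$, such that for each $D$ and all $L\ge L_0(D)$ the following holds. Let $c\in J$ and $R\le1$, and let $W\subsetneq\C$ be a simply connected pullback of $B(c,R)$ by $f^j$ of degree at most $D$. Let $x\in W\cap J$ satisfy $|x_j-c|\le Re^{-2L}$, and let $\nu(t)$ be the number of zeros of $f^j-c$ in $B(x,t)$. Then there is a set $E$ of radii with
$$\int_E\nu(t)\frac{dt}t\ge\frac L2$$
such that each $t\in E$ satisfies:
\begin{enumerate}
\item $\overline{B(x,t)}\se W$, and $|f^j-c|>Re^{-L}$ on the circles of radii $t$ and $t/4$ about $x$;
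\item $1\le\nu(t)\le C_0\,t/h(x,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=(f^j-c)/R$. Call $t$ regular if $t\le s/\Lambda$ and no $|b_k-x|$ lies in $[t/\Lambda,\Lambda t]$. By \eqref{LogD} we can fix $\Lambda=\Lambda(D)$ so that for regular $t$
\begin{equation}\label{Mono}
\Big|(z-x)\frac{G'(z)}{G(z)}-\nu(t)\Big|\le\frac1{10}\qquad\mbox{whenever }\frac t{4D}\le|z-x|\le t.
\end{equation}
On each circle about $x$ in this range, $\log|G|$ oscillates by less than $1$.

Let $m(t)$ be the mean of $\log|G|$ on $\partial B(x,t)$. By Jensen's formula $dm=\nu(t)\,dt/t$. We have $m(0^+)\le-2L$, and $m(s/\Lambda)\ge-C(D)$ by \eqref{Prod}. Let $E$ be the set of regular $t$ with $\nu(t)\ge1$ and $m(t)\ge-L+1+D\log4$. Then (1) holds. The irregular radii below $s/\Lambda$ have logarithmic measure at most $2D\log\Lambda$. Therefore $\int_E\nu\,dt/t\ge L-C(D)\ge L/2$ for large $L$.

Julia sets are uniformly perfect \cite{MR}. So the hyperbolic density of the Fatou set is comparable to $1/\de$ where $\de\le1$, see \cite{BP}. The Schwarz Lemma then gives
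$$\de(z)\,|(f^j)'(z)|\le C\de(f^j(z))\le C|f^j(z)-c|\qquad(z\in W),$$
with $C$ depending only on $J$. In the range of \eqref{Mono} this yields $\de(z)\le2Ct/\nu(t)$. For $|z-x|\le t/(4D)$ we have $\de(z)\le t/\nu(t)$, since $x\in J$. This proves (2).
\end{proof}

From now on $f$ satisfies the hypotheses of Theorem \ref{Main} and $J$ satisfies \eqref{HP}. Let $\cC$ be the set of $c\in\Crit\cap J$ such that $f^n(c)\notin\Crit$ for all $n\ge1$. There is $m_0\ge0$ such that each critical point in $J$ reaches $\cC$ in at most $m_0$ steps. Given $L\ge1$ and radii $(\rho_c)_{c\in\cC}$, we write
$$B_c^m=B(c,\rho_ce^{-mL}),\qquad m\ge0.$$

\begin{lem}\label{Radii}
There is $A_1$ such that, for every large $L$, there are arbitrarily small radii $(\rho_c)$ with the following properties for all $c,c'\in\cC$.
\begin{enumerate}
\item[(a)] For $0<r<\rho_c$ we have $\int_r^{\rho_c}dt/h(c,t)\le A_1(1+\log(\rho_c/r))$.
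\item[(b)] Let $W$ be a pullback of $B_{c'}^0$ by $f^k$, $k\ge1$. If $W$ meets $B_c^2$ then $W\se B_c^1$. If $c\in W$ then $W\se B_c^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $f$ is backward contracting. Let $\ell_c$ be the local degree at $c$ and set
$$I(u)=\sum_{c\in\cC}\int_{\exp(-u/\ell_c)}^1\frac{dt}{h(c,t)}.$$
By \eqref{HP}, $I(u)\le A_2(1+u)$ for some $A_2>0$. So $I(u)-2A_2u$ attains its maximum on each half-line $[u_0,\infty)$. At such a maximum, $I(u')-I(u)\le2A_2(u'-u)$ for all $u'\ge u$. This gives (a) with $\rho_c=e^{-u/\ell_c}$, for arbitrarily large $u$.

If $W$ is as in (b), then $f(W)$ lies in a pullback of $\widetilde B(c',Ce^{-u})$. Fix $L$ and take $u$ large. If $W$ meets $B_c^2$, backward contraction with $\ve=Ce^{-u-2L\ell_c}$ gives $W\se B(c,C\rho_ce^{-2L})$. If $c\in W$, the choice $\ve=e^{-u-4L\ell_c}$ gives $W\se B(c,C\rho_ce^{-4L})$. Here $C$ depends only on $f$, so (b) holds for large $L$.

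Suppose now that the critical set is conical, with degree $D_1$ and radius $r_1$, which we may take small. Let $n$ be a large time given by the definition and let $g=f^n$. Let $U_c$ be the pullback of $B(g(c),r_1)$ containing $c$, and set $s=\dist(c,\partial U_c)$ and $\rho_c=s/8$. These radii tend to $0$ as $n\to\infty$.

Let $b_k$ be the zeros of $g-g(c)$ in $U_c$. For $t\le\rho_c$ put
$$M(t)=r_1\prod_k\min\big(1,\max(t,|b_k-c|)/s\big).$$
The constants in this paragraph do not depend on $n$ or $L$. By \eqref{Prod} and Cauchy's estimate, $|g'|\le CM(t)/t$ on $B(c,2t)$. Some circle about $c$ with radius in $[t/2,t]$ is at distance at least $t/(8D_1)$ from every $b_k$. On it $|g-g(c)|\ge aM(t)$, so $g(B(c,t))\supseteq B(g(c),aM(t))$. Since $J$ is completely invariant,
$$h(g(c),aM(t))\le C\,\frac{M(t)}t\,h(c,t).$$
One of the $b_k$ is $c$, so $dt/t\le dM/M$. Hence $dt/h(c,t)\le C\,dM/h(g(c),aM)$. As $r_1(t/s)^{D_1}\le M(t)\le r_1$, property (a) follows from \eqref{HP} at $g(c)$.

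For (b) it is enough to show that $\diam W<\rho_ce^{-3L}$ whenever $W$ contains a point $z_0\in B_c^2$. Suppose not. By connectedness, $W\cap B_c^0$ contains a point $z$ at distance at least $\rho_ce^{-3L}/(7D_1)$ from all preimages of $g(z_0)$ in $U_c$. Let $G=(g-g(c))/r_1$, so that $|G(z_0)|\le1/8$. Apply \eqref{Prod} to $G$ followed by an automorphism of $\D$ that sends $G(z_0)$ to $0$. We find that $\diam g(W)\ge|g(z)-g(z_0)|\ge\eta$, where $\eta>0$ does not depend on $n$.

If $k\ge n$ then $g(W)$ is a pullback of $B_{c'}^0$, so it is uniformly small for large $n$. If $k<n$ then $g(W)\se f^{n-k}(U_{c'})$, so $\diam g(W)\le\omega_k$. Moreover $k$ is large when the radii are small, because the orbit of $f(c)$ does not contain $c'$. Both cases are impossible for large $n$.
\end{proof}

We fix the constants in the following order:
$$K=1+66C_0A_1,\qquad D=\big\lceil(\deg f)^{(m_0+1)(8K+2)}\big\rceil,$$
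then a large $L\ge L_0(D)$, and then small radii given by Lemma \ref{Radii}, so that the disks $B_c^0$ are disjoint.

Let $x\in J$. A \emph{return} of $x$ is a pair $(j,m)$ with $j\ge1$, $m\ge0$ and $x_j\in B_c^{m+2}$ for some $c\in\cC$. A deep approach to $c$ thus gives many returns with the same $j$. Whenever $x_j\in B_c^m$, let $W(j,m)$ be the pullback of $B_c^m$ by $f^j$ containing $x$. A return is \emph{$r$-large} if $\diam W(j,m)\ge r$.

\begin{prop}\label{Count}
Let $x\in J$, $n\ge0$ and $r,R>0$. Suppose that $W(j,m)\se B(x,R)$ for all returns with $j\le n$. Then the number $N$ of $r$-large returns with $j\le n$ satisfies
$$N\le2+\frac{11C_0}L\int_{2r}^R\frac{dt}{h(x,t)},$$
where the integral is taken to be $0$ if $2r\ge R$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $x,r,R$ at once. The case $n=0$ is trivial. Below, a large return is an $r$-large return with $j\le n$, and $n_j$ is the number of large returns at time $j$. These numbers are finite because $r>0$. We say that a large return $(j,m)$ is \emph{hit} at time $i$ if $1\le i<j$ and $f^i(W(j,m))$ contains a point of $\cC$.

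\emph{Step 1. At most $Kn_i$ large returns are hit at time $i$.}
Suppose that there is one. Among the corresponding sets $f^i(W(j,m))$, let $W'$ have the smallest diameter $r'$. It contains $x_i$ and some $c\in\cC$. Let $\mu$ be the largest integer with $W'\se B_c^\mu$. By (b), $\mu\ge3$. The pairs $(i,0),\dots,(i,\mu-2)$ are returns, and they are large because their pullbacks contain the set $W(j,m)$ that defines $W'$. Thus $n_i\ge\mu-1\ge2$ and
$$\log(\rho_c/r')\le(\mu+1)L\le2n_iL.$$

The returns hit at time $i$ give distinct $r'$-large returns of $x_i$, with times at most $n-i<n$. By (b), the pullbacks of all returns of $x_i$ lie in $B_c^1\se B(x_i,\rho_c)$. As $|x_i-c|\le r'$, we have $h(x_i,t)\ge h(c,t/2)$ for $t\ge2r'$. By the induction hypothesis and (a), the number of returns hit at time $i$ is at most
$$2+\frac{22C_0A_1}L(1+2n_iL)\le Kn_i.$$

\emph{Step 2. Many large returns have bounded degree.}
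By Step 1 the total number of hits is at most $KN$. So at most $N/8$ large returns are hit more than $8K$ times. For any other large return, the degree of $f^j$ on $W(j,m)$ is at most $D$. Indeed, if $f^i(W(j,m))$ contains a critical point, then $i=0$, or $i\ge j-m_0$, or there is a hit in $[i,i+m_0]$.

Call a large return \emph{full} if $\diam W(j,m+1)\ge r$. At least $n_j-1$ large returns at time $j$ are full. If $n_j=1$ and there is a large return $(j',m')$ with $j'>j$, then $f^j(W(j',m'))\se B_c^1$ by (b), so $(j,0)$ is full. Hence at least $(N-1)/2$ large returns are full. Let $\mathcal G$ be the set of full returns of degree at most $D$. We have shown that
$$\#\mathcal G\ge\frac{3N}8-\frac12.$$

\emph{Step 3. Their contributions add up.}
For $(j,m)\in\mathcal G$, apply Lemma \ref{Ann} to $W(j,m)$, obtaining $E_{j,m}$ and $\nu_{j,m}$. If $t\in E_{j,m}$, then $B(x,t)\se W(j,m)$ and $W(j,m+1)\se B(x,t/4)$. Therefore $E_{j,m}\se[2r,R]$.

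Suppose that $t\in E_{j,m}\cap E_{j',m'}$. The image of $\partial B(x,t)$ by $f^j$ lies in $B_c^m\setminus B_c^{m+1}$, so $j=j'$ implies $m=m'$. Let $j<j'$. By the argument principle, $f^j$ takes each value in $B_c^{m+1}$ exactly $\nu_{j,m}(t)$ times in $B(x,t)$. Since $x_j\in B_c^{m+2}$, the map $f$ takes the value $x_{j+1}$ at least twice in $B_c^{m+1}$. Counting the solutions of $f^{j'}=x_{j'}$ in $B(x,t)$, we get
$$\nu_{j',m'}(t)\ge2\nu_{j,m}(t).$$
So the sum of $\nu_{j,m}(t)$ over the returns with $t\in E_{j,m}$ is at most twice its largest term, hence at most $2C_0t/h(x,t)$. Integration gives
$$\frac L2\,\#\mathcal G\le2C_0\int_{2r}^R\frac{dt}{h(x,t)}.$$
Together with Step 2, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $f$ satisfies $TCE$, then $J$ is H\"older porous by the first statement of Theorem \ref{QC}.

Conversely, assume \eqref{HP}. Let $x$ be a repelling point of period $p$, let $\Lambda=|(f^p)'(x)|$, and let $N_0$ be the number of returns of $x$ with $j\le p$. There are $kN_0$ returns with $j\le kp$. By linearization they are all $a_x\Lambda^{-k}$-large, where $a_x>0$ does not depend on $k$. Apply Proposition \ref{Count} with $R=1$, use \eqref{HP} and let $k\to\infty$. We obtain
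\begin{equation}\label{Slow}
N_0\le\frac{11C_0A}L\log\Lambda.
\end{equation}

The remaining constants do not depend on $x$. If $x_j\in B_c^2$ and there are $e_j\ge1$ returns at time $j$, then $|x_j-c|\ge\rho_ce^{-(e_j+2)L}$. Choose a small neighborhood $V$ of $\Crit\cap J$. Then each visit $x_i\in V$ is followed by a visit $x_j\in B_c^2$, with $0\le j-i\le m_0$ and $|x_j-c|\le C\dist(x_i,\Crit)$. It follows that $\log|f'(x_i)|\ge-Ce_j$, and that there are at most $(m_0+1)N_0$ visits to $V$ in a period. Using \eqref{Away} between visits, or on long orbit segments if there are no visits, we find
$$\log\Lambda\ge p\log\gamma-CN_0.$$
By \eqref{Slow}, $\log\Lambda\ge ap$. So $f$ is uniformly hyperbolic on periodic orbits, and it satisfies $TCE$ by \cite{PRS}.
\end{proof}

\section{Mean porosity}

A close return of a quadratic critical point makes its orbit repeat an earlier segment. The repetition takes the same time but produces only half as much logarithmic expansion. This mechanism is familiar from unimodal maps, compare \cite{NS}. Mean porosity counts scales, whereas $TCE$ counts time, so nested repetitions can separate the two. We realize them with puzzle pieces in the style of Branner and Hubbard \cite{BH}.

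\begin{proof}[Proof of Theorem \ref{Ex}]
Let $V=B(0,4)$ and consider
$$f_v(z)=v+Tz^2(z^2-1),\qquad v\in V.$$
We fix $T$ so large that points with $|z|\ge5/4$ escape to infinity and $f_v^{-1}(V)$ consists of three topological disks $U_0,U_+,U_-$, lying within distance $1/4$ of $0,1,-1$. They are mapped onto $V$ with degrees $2,1,1$. The critical points other than $0$ escape.

\emph{The combinatorics.}
We use words whose letters are the symbol $+$ and symbols $[w]$, where $w$ is an earlier word. Let $\#u$ be the number of letters of $u$. The \emph{length} $|u|$ and the \emph{cost} $\kappa(u)$ are additive over letters, with
$$|{+}|=\kappa(+)=1,\qquad|[w]|=|w|+2,\qquad\kappa([w])=\tfrac12\kappa(w)+1.$$
Let $w_0=+^{16}$, $w_1=+^{34}$ and, for $q\ge1$,
$$w_{q+1}=w_q\big(+^{s_q}[w_{q-1}]\big)^{N_q},\qquad s_q=\lceil\kappa(w_{q-1})/8\rceil.$$
The repeated block has cost at most $\frac34\kappa(w_{q-1})$ and length at least $|w_{q-1}|$. We may therefore choose $N_q$ so large that
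$$\frac{\kappa(w_{q+1})}{|w_{q+1}|}\le\frac45\,\frac{\kappa(w_{q-1})}{|w_{q-1}|},\qquad\#w_{q+1}\ge2(|w_q|+1).$$
The $w_q$ are prefixes of an infinite word, in which each of them is followed by $+$. We have $\kappa(w_q)=o(|w_q|)$. If a prefix $u$ is followed by the letter $b$, then
\begin{equation}\label{Words}
\kappa(u)\le5\,\#u,\qquad|b|-1\le\tfrac12\#u.
\end{equation}

\emph{The parameter.}
Let $\vp_\pm:V\to U_\pm$ be the inverse branches of $f_v$. To a prefix $u$ we attach a univalent inverse branch $\vp_u$ of $f_v^{|u|}$ on $V$, by the rule $\vp_{ub}=\vp_u\circ\vp_b$. Here $\vp_{[w]}$ is $\vp_w\circ\vp_-$ followed by a branch of $f_v^{-1}$ into $U_0$, chosen at each occurrence of the letter. Such a branch exists if $v\notin\vp_w(U_-)$. We claim that for some $v$ all these branches are defined and $v\in\vp_u(V)$ for every prefix $u$.

We construct by induction holomorphic maps $v_u:V\to V$ such that, at the parameter $v_u(y)$, the branches of $u$ and of its prefixes are defined, depend holomorphically on $y$, and satisfy $\vp_u(y)=v_u(y)$. For the empty word take the identity. Let $b$ be the letter that follows $u$. If $b=[w]$, then $w+$ is a prefix of $u$. So $v_u(y)$ lies in $\vp_w(U_+)$, which is disjoint from $\vp_w(U_-)$. In all cases $\vp_b(z)$ can be chosen holomorphic in $(y,z)\in V\times V$, with values in $B(0,2)$. By Rouch\'e's Theorem the equation $y=\vp_b(z)$ has a unique solution $y=y_u(z)\in B(0,2)$, holomorphic in $z$. Set $v_{ub}=v_u\circ y_u$. By compactness there are points $\zeta_u\in\overline{B(0,2)}$ with $\zeta_u=y_u(\zeta_{ub})$ for all $u$. The common value $v=v_u(\zeta_u)$ proves the claim. From now on $f=f_v$.

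There is $C_1$ such that for all prefixes $u$
\begin{equation}\label{Cost}
|\vp_u'|\ge e^{-C_1\kappa(u)}\quad\mbox{on }B(0,2).
\end{equation}
Indeed, by Koebe's Theorem $\vp_w(U_-)$ is within distance $C|\vp_w'(0)|$ of $v\in\vp_w(U_+)$. A branch of $f^{-1}$ into $U_0$ has derivative of modulus at least $a|\zeta-v|^{-1/2}$ at $\zeta$. Hence $|\vp_{[w]}'|\ge a|\vp_w'(0)|^{1/2}$ on $B(0,2)$, and \eqref{Cost} follows by induction.

\emph{Good times.}
For a point $x$ with bounded orbit, let $P_t(x)$ be the pullback of $V$ by $f^t$ containing $x$. Thus $P_{|u|}(v)=\vp_u(V)$. Call $t\ge1$ \emph{good} if $f^t$ has degree at most $2$ on $P_t(x)$, and let $G(x,n)$ be the number of good times $t\le n$. We claim that
\begin{equation}\label{Good}
\diam P_n(x)\ge e^{-CG(x,n)},\qquad G(x,n)\to\infty\mbox{ uniformly in }x.
\end{equation}

Divide the time from $0$ to $n$ into stages. Suppose that a stage starts at $i<n$. If $x_i\in U_0$, let $u$ be the longest prefix with $i+1+|u|\le n$ and $x_{i+1}\in\vp_u(V)$. Otherwise let $u$ be empty. The next stage starts at $i+1+|u|$. We mark the $\#u+1$ times $i+1+|u'|$, where $u'$ runs over the prefixes of $u$, including the empty one.

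Let $t$ be marked. As the branches $\vp_u$ are univalent, $f^i(P_t(x))$ with $i<t$ can contain $0$ only if a stage starts at $i$. So $t$ is good unless this happens for a stage earlier than that of $t$. In that case $x_i\in U_0$ and $x_{i+1}\in P_{t-i-1}(v)$. Let $u$ be the word of that earlier stage and $b$ the next letter. The maximality of $u$ gives $|u|<t-i-1<|ub|$. By \eqref{Words}, each stage spoils at most $\#u/2$ marked times in this way. Summing over the stages,
$$G(x,n)\ge\frac12\sum(\#u+1).$$
Only finitely many prefixes have a bounded number of letters, so this sum tends to infinity uniformly. By \eqref{Words}, \eqref{Cost} and Koebe's Theorem, pulling a piece back through one stage divides its diameter by at most $e^{C(\#u+1)}$. This proves \eqref{Good}.

\emph{Conclusion.}
Let $Y_t$ be the pullback of $B(0,2)$ by $f^t$ containing $x$, so that $P_{t+1}(x)\se Y_t\se P_t(x)$. At a good time the annulus $P_t(x)\setminus\overline{Y_t}$ has modulus bounded below. By Gr\"otzsch's inequality, the diameters of the $Y_t$ decrease geometrically along good times, and a bounded number of them lie in each dyadic scale. By \eqref{Good} the pieces shrink uniformly. So $J$ is the set of points with bounded orbit and $f$ satisfies $Shrink$. The times $|u|+1$ show that the critical set is conical.

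At a good time, $Y_t$ contains a disk of radius $a\diam Y_t$ in the Fatou set, by distortion in bounded degree \cite[Lemma 2.1]{PR}. If $t$ is the $q$-th good time then $\diam Y_t\ge e^{-C(q+1)}$, by \eqref{Good}. Therefore $J$ is mean porous.

Finally, by \eqref{Cost} the branch $\vp_{w_q}$ maps a fixed small ball centered on $J$ onto a set of diameter at least $e^{-o(|w_q|)}$. So $ExpShrink$ fails, and so does $TCE$.
\end{proof}

\section{Further remarks}

By Theorem \ref{Main}, the Julia set in Theorem \ref{Ex} is not H\"older porous. By Theorem \ref{QC}, it is not a quasiconformal image of any $TCE$ Julia set. The example also shows that the dynamical hypotheses of Theorem \ref{Main} do not imply $TCE$ by themselves.

Theorem \ref{Main} and Lemma \ref{Moments} give an equivalence for all rational maps with $J\ne\RS$: such a map satisfies $TCE$ if and only if it satisfies $Shrink$, its critical set is conical and $J$ is H\"older porous. The first two conditions are qualitative. The exponential rate comes entirely from the geometry.

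Some dynamical hypothesis is necessary, since there are porous Julia sets with parabolic cycles \cite{PU} and with Siegel disks \cite{Mc}. It is natural to expect that H\"older porosity implies $TCE$ whenever the Fatou set consists of attracting basins. We do not prove this. Besides the smallness of pullbacks and \eqref{Away}, our hypotheses serve only to find one scale that satisfies Lemma \ref{Radii} for a sufficiently large $L$. What remains open is to obtain these properties from \eqref{HP} for such maps.

\end{document}
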